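\documentclass{amsart}

\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{amssymb}
\usepackage{aliascnt}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Theorem}
\newaliascnt{prp}{thm}
\newtheorem{prp}[prp]{Proposition}
\aliascntresetthe{prp}
\newaliascnt{cor}{thm}
\newtheorem{cor}[cor]{Corollary}
\aliascntresetthe{cor}
\theoremstyle{definition}
\newaliascnt{dfn}{thm}
\newtheorem{dfn}[dfn]{Definition}
\aliascntresetthe{dfn}
\newaliascnt{qst}{thm}
\newtheorem{qst}[qst]{Question}
\aliascntresetthe{qst}

\def\thmautorefname{Theorem}
\def\prpautorefname{Proposition}
\def\corautorefname{Corollary}
\newcommand{\cl}{\mathrm{cl}}

\title{First Order Wallman Duality for Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact connected manifold of dimension at least $2$ is singled out, among locally connected metrisable compacta, by one first order sentence about an arbitrary Wallman basis, and also by the theory of its algebra of continuous functions.  This rests on an exact description of what such sentences can say about finite dimensional Peano continua without finite separating sets.
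\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

A compact Hausdorff space can be recovered from any lattice basis, by \cite{Wallman1938}.  In \cite{BiceKubis2020}, Bice and Kubi\'s showed that unions alone are enough, that compactness is only needed locally, and that the $\cup$-bases arising in this way form an elementary class of semilattices.  Having a first order dual is what opens these spaces up to model theory.  It also raises a basic problem: how much of the space is left when a basis is replaced by its first order theory?

The lattice of \emph{all} open sets has long been known to have a very expressive theory (see \cite{Grzegorczyk1951} and \cite{HJRT1977}), as there one can quantify over points and arbitrary closed sets.  A general basis is much poorer.  It may be countable and its members may all be wild.  Moreover, spaces $X$ and $Y$ with elementarily equivalent lattice bases have elementarily equivalent C*-algebras, written $C(X)\equiv C(Y)$, and this relation is far coarser than homeomorphism.  Indeed, each non-degenerate metrisable continuum is related in this way to continuum many others (see \cite[\S1.1]{EGV2016}).

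Bankston discovered that local connectedness changes the picture.  Among locally connected metrisable compacta, the theory of $C(X)$ determines $X$ when $X$ is an arc or a circle \cite{Bankston1988} or, more generally, a finite graph \cite{Bankston2012}.  We know of no such result in higher dimensions, even for the $2$-sphere.  Here we settle the problem for all compact connected manifolds, triangulable or not.

\begin{main}
Let $M$ be a compact connected topological manifold of dimension at least $2$, possibly with boundary.  There is a sentence $\sigma_M$ in the language of $\vee$-semilattices such that, for any $\cup$-basis $S$ of any locally connected metrisable compactum $X$,
\[S\models\sigma_M\qquad\Leftrightarrow\qquad X\text{ is homeomorphic to }M\qquad\Leftrightarrow\qquad C(X)\equiv C(M).\]
\end{main}

Behind this lies a more general result.  Any first order property of a countable basis is arithmetical, i.e. it can be checked by finitely many quantifiers over the natural numbers.  We prove that this obvious restriction is the only one, for Peano continua of bounded dimension which are not separated by finite sets.  So although a sentence only mentions a fixed number of open sets, it can express any arithmetical statement about finite covers of unbounded size.

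Several ideas are borrowed.  Using connectedness to compare finite sets goes back to \cite{Grzegorczyk1951} and \cite{HJRT1977}, and turning invariant properties into sentences via generic enumerations is the method of \cite{Vaught1974}.  Arithmetical recognition of closed surfaces was achieved in \cite{HTM2024}.  To reach all dimensions, we use the $\alpha$-approximation theorem from controlled topology.  For an analogous rigidity theorem, with homeomorphism groups in place of bases, see \cite{KKN2025}.

\subsection*{Outline}

We fix our language in \autoref{RichBases}.  In \autoref{Genericity} we construct generic bases and use them to make sentences independent of the choice of basis.  In \autoref{Counting} we show how a basis can count connected components and thereby interpret arithmetic.  These tools are combined in \autoref{ArithmeticalClasses}, where \autoref{Expressive} identifies the first order classes with the arithmetical ones.

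We then turn to manifolds.  In \autoref{Homeomorphisms} we detect homeomorphisms between them arithmetically.  This lets us build charts in \autoref{Manifolds} and prove the result above as \autoref{Rigidity}, along with a locally compact version for $\mathbb{R}^n$.  We finish in \autoref{Limitations} by showing that rigidity fails for some other $2$-dimensional Peano continua.

\section{Rich Bases}\label{RichBases}

By a \emph{compactum} we mean a non-empty compact Hausdorff space.  For open sets $p$ and $q$, we write $p\prec q$ when $\cl(p)\subseteq q$.  It will be convenient to work with slightly more general families than $\cup$-bases.

\begin{dfn}
A family $S$ of open subsets of a compactum $X$ is a \emph{rich basis} if, for all closed $C$ and open $O$,
\[\tag{Rich}C\subseteq O\qquad\Rightarrow\qquad\exists s\in S\ (C\subseteq s\subseteq O).\]
\end{dfn}

We make $S$ a first order structure via the cover relations of \cite[\S9]{BiceKubis2020}.  That is, for all $k,l\geq0$, we have an atomic formula
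\[\bigcap_{i<k}p_i\subseteq\bigcup_{j<l}q_j,\]
where the empty intersection is $X$.  Equality is just mutual inclusion, while
\[p\prec q\qquad\Leftrightarrow\qquad\exists r\in S\ (p\cap r=\emptyset\text{ and }r\cup q=X).\]

A \emph{$\cup$-basis} is a basis closed under finite unions, which we always take to contain $\emptyset$.  By compactness, these are rich.  In a $\cup$-basis, the atomic formula above says that every lower bound of the $p_i$ lies below $\bigvee q_j$.  So any sentence in our language can be rewritten, for $\cup$-bases, in the language of $\vee$-semilattices, and vice versa.

\begin{dfn}
A sentence is \emph{invariant} if, for every compactum $X$, it has the same truth value in all rich bases of $X$.  If it is true in them, we say $X$ \emph{satisfies} it.
\end{dfn}

The spectrum $X_\mathcal{U}$ of a C*-ultrapower $C(X)^\mathcal{U}$ is called an \emph{ultracopower} of $X$.  We need two standard facts (see \cite{Bankston1987}, \cite{Gurevic1988} and the appendix of \cite{EGV2016}).  Firstly, the $\mathcal{U}$-ultrapower of the open set lattice of $X$ is isomorphic to a lattice basis of $X_\mathcal{U}$.  Secondly, $C(X)\equiv C(Y)$ iff $X$ and $Y$ have homeomorphic ultracopowers.

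\begin{prp}\label{Transfer}
If $C(X)\equiv C(Y)$ then $X$ and $Y$ satisfy the same invariant sentences.
\end{prp}

\begin{proof}
By the first fact and \L o\'s's theorem, $X$ and $X_\mathcal{U}$ satisfy the same invariant sentences.  Likewise for $Y$, so the second fact finishes the proof.
\end{proof}

\section{Genericity}\label{Genericity}

The sentences we construct later will only behave well on locally connected spaces, which ultracopowers rarely are.  To apply \autoref{Transfer}, we need a way of making them invariant.  For this we build bases from finite approximations.

\begin{dfn}
A \emph{condition} of length $m$ on a compactum $X$ is a sequence $c=(c_i^-,c_i^+)_{i<m}$ of pairs of open sets with $c_i^-\prec c_i^+$.  Another condition $d$ \emph{extends} $c$ if it is at least as long and
\[c_i^-\subseteq d_i^-\quad\text{and}\quad d_i^+\subseteq c_i^+,\qquad\text{for all }i<m.\]
Given $D,E\subseteq\{0,\ldots,m-1\}$, we say $c$ \emph{affirms} or \emph{denies} $(D,E)$ if, respectively,
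\begin{gather*}
\tag{Affirm}D\cap E\neq\emptyset\quad\text{or}\quad\bigcap_{i\in D}c_i^+\subseteq\bigcup_{j\in E}c_j^-.\\
\tag{Deny}\bigcap_{i\in D}c_i^-\nsubseteq\bigcup_{j\in E}c_j^+.
\end{gather*}
\end{dfn}

A set of conditions is \emph{dense} if it contains an extension of every condition.  For example, any condition has an extension of the same length with entries in a given rich basis.  A \emph{chain} is a sequence of conditions of unbounded length, each extending the last.  Its \emph{limit} is the sequence $(u_i)_{i\in\mathbb{N}}$, where $u_i$ is the union of all the sets $c_i^-$ occurring in the chain.  Note $c_i^-\subseteq u_i\subseteq c_i^+$, for each term $c$ of length greater than $i$.

\begin{prp}\label{Chains}
Say $X$ is metrisable, $P$ is a dense set of conditions and we are given countably many dense subsets of $P$.  Then every member of $P$ starts a chain in $P$ which meets all these subsets, and whose limit $(u_i)$ enumerates a rich basis with
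\begin{equation}\label{AtomicTruth}
\bigcap_{i\in D}u_i\subseteq\bigcup_{j\in E}u_j\qquad\Leftrightarrow\qquad\text{some term affirms }(D,E).
\end{equation}
\end{prp}

\begin{proof}
For any finite $D$ and $E$, the conditions affirming or denying $(D,E)$ are dense.  To see this, we may take $D\cap E=\emptyset$ and a sufficiently long condition $c$.  Say we have $x\in\bigcap_{i\in D}c_i^+\setminus\bigcup_{j\in E}\cl(c_j^-)$.  Adding a small neighbourhood of $x$ to $c_i^-$, for $i\in D$, and removing $x$ from $c_j^+$, for $j\in E$, we deny $(D,E)$.  If there is no such $x$, we affirm $(D,E)$ by enlarging $c_j^-$ to contain its former closure, for $j\in E$.

Now fix a countable rich basis.  For any $p\prec q$ in it, the conditions $c$ with $p\subseteq c_i^-$ and $c_i^+\subseteq q$, for some $i$, are also dense.

All these sets are closed under extension, so their intersections with $P$ are dense.  Recursively choose a chain meeting these intersections as well as the given subsets.  The first kind yield \eqref{AtomicTruth} and the second kind yield richness.
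\end{proof}

\begin{thm}\label{Invariance}
For every sentence $\theta$, there is an invariant sentence $\theta^*$ such that each metrisable compactum $X$ has a rich basis $S$ with
\[S\models\theta\qquad\Leftrightarrow\qquad X\text{ satisfies }\theta^*.\]
\end{thm}

\begin{proof}
Take any compactum $X$.  For each formula $\phi(x_0,\ldots,x_{m-1})$, we define a set $F(\phi)$ of conditions of length $m$ by recursion.
\begin{enumerate}
\item If $\phi$ is $\bigcap_{i\in D}x_i\subseteq\bigcup_{j\in E}x_j$ then $c\in F(\phi)$ iff $c$ affirms $(D,E)$.
\item $F(\phi\wedge\psi)=F(\phi)\cap F(\psi)$.
\item $c\in F(\neg\phi)$ iff no extension of $c$ lies in $F(\phi)$.
\item $c\in F(\exists x_m\,\phi)$ iff either $c\in F(\phi[x_j/x_m])$, for some $j<m$, or we can append a pair to $c$ to get a member of $F(\phi)$.
\end{enumerate}
By induction, $F(\phi)$ is closed under extensions of the same length.  So if $c$ has entries in a rich basis $S$, the extensions in (3) and the pairs in (4) may be restricted to $S$ without changing the outcome.  Thus membership of such $c$ in $F(\phi)$ is defined in $S$ by a formula depending only on $\phi$.  Let $\theta^*$ say that the empty condition lies in $F(\theta)$.  As $F(\theta)$ was defined without reference to $S$, this is invariant.

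Now say $X$ is metrisable.  For a tuple $\bar\imath$ of $m$ distinct indices, let $c|\bar\imath$ denote the corresponding subsequence of $c$.  For each $\phi$ and $\bar\imath$, the conditions with
\[c|\bar\imath\in F(\phi)\cup F(\neg\phi)\]
are dense.  So are the conditions for which either $c|\bar\imath\in F(\neg\exists x_m\,\phi)$, or $c|\bar\imath\in F(\phi[x_j/x_m])$ for some $j<m$, or $c|(\bar\imath,i)\in F(\phi)$ for some further index $i$.  Apply \autoref{Chains} to all these sets and let $S=\{u_i:i\in\mathbb{N}\}$.  Then
\[S\models\phi(u_{\bar\imath})\qquad\Leftrightarrow\qquad c|\bar\imath\in F(\phi),\text{ for some term }c,\]
by induction on $\phi$.  Indeed, the atomic case is \eqref{AtomicTruth}, conjunctions are immediate, and the two kinds of dense sets deal with $\neg$ and $\exists$ respectively.  Now take $\phi=\theta$.
\end{proof}

In particular, if $\theta$ already has the same truth value in all rich bases of some metrisable $X$, then $\theta^*$ has that truth value too.

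\section{Counting}\label{Counting}

\begin{center}
\textbf{In this section, $S$ is a rich basis of a\\ locally connected metrisable compactum $X$.}
\end{center}

By `definable' we mean definable in $S$ by a formula independent of $X$ and $S$.  An open set $O$, depending on parameters from $S$, is \emph{definable} if the relation $s\subseteq O$ is.  Inclusion between definable open sets is definable, as $S$ is a basis, and hence so is $\prec$, by richness.  Definable open sets are certainly closed under intersections.  They are also closed under unions, as
\begin{equation}\label{Unions}
s\subseteq O\cup O'\qquad\Leftrightarrow\qquad\forall t\prec s\ \exists r\subseteq O\ \exists r'\subseteq O'\ (t\subseteq r\cup r').
\end{equation}

There may be very few connected sets in $S$, but we can still talk about components.

\begin{prp}
The following relation on $p,q,u\in S$ is definable.
\[J(p,q,u)\qquad\Leftrightarrow\qquad\text{some component of $u$ meets both $p$ and $q$}.\]
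\end{prp}

\begin{proof}
We claim $J(p,q,u)$ is equivalent to
\[\exists v\prec u\ \forall r,s\ (v\subseteq r\cup s\text{ and }r\cap s=\emptyset\ \Rightarrow\ r\cap q\neq\emptyset\text{ or }s\cap p\neq\emptyset).\]
If $J(p,q,u)$ then some continuum $K\subseteq u$ meets $p$ and $q$, and any $v\prec u$ containing $K$ is a witness.  Otherwise, let $R$ be the union of the components of $u$ meeting $p$.  Then $R$ and $u\setminus R$ are open and miss $q$ and $p$ respectively.  For any $v\prec u$, they split $\cl(v)$ into two compact sets, so richness yields $r\subseteq R$ and $s\subseteq u\setminus R$ covering $v$.
\end{proof}

\begin{dfn}
The \emph{cluster} of a pair $p\prec u$ in $S$ is the family of components of $u$ meeting $p$.  A member of a cluster is called a \emph{cell}.
\end{dfn}

Clusters are finite, as components of $u$ are open and $\cl(p)$ is compact.  Any subfamily of a cluster is again a cluster, as we can keep $u$ and shrink $p$.  Moreover, given disjoint continua $K_1,\ldots,K_m$, possibly points, and disjoint open $O_i\supseteq K_i$,
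\begin{equation}\label{Plenty}
\text{there is a cluster }\{c_1,\ldots,c_m\}\text{ with }K_i\subseteq c_i\subseteq O_i.
\end{equation}
Indeed, take $u\in S$ between $\bigcup K_i$ and $\bigcup O_i$, let $c_i$ be the component of $u$ containing $K_i$, and take $p\prec\bigcup c_i$ containing $\bigcup K_i$.

The union of the cluster $A$ of $p\prec u$ is definable, as
\[s\subseteq\bigcup A\qquad\Leftrightarrow\qquad s\subseteq u\text{ and }J(p,t,u),\text{ for all non-empty }t\subseteq s.\]
Also, $A$ consists of a single cell iff $p\neq\emptyset$ and $J(t,t',u)$, for all non-empty $t,t'\subseteq p$.  The members of $A$ are just the maximal cells contained in $\bigcup A$.  So our formulas can quantify over cells and clusters, refer to membership and inclusion, and form definable subclusters.

To compare sizes, write $A\rhd B$ when every cell of $B$ lies in a cell of $A$ and every cell of $A$ contains exactly one cell of $B$.  Then define
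\[A\approx B\qquad\Leftrightarrow\qquad\exists\text{ clusters }A',B',L\ (A\rhd A',\ L\rhd A',\ L\rhd B'\text{ and }B\rhd B').\]
Certainly $A\approx B$ implies $|A|=|B|$.  For the converse, we need enough room to run the cells of $L$ from $A$ to $B$.

\begin{dfn}
Let $\mathbf{P}_n$ be the class of non-degenerate locally connected metrisable compacta $X$ such that $\dim X\leq n$ and $X\setminus F$ is connected, for all finite $F\subseteq X$.
\end{dfn}

We will use the arc theorem of Menger, N\"obeling and Zippin (see \cite{Whyburn1948}).  This says that two disjoint closed subsets of a Peano continuum $X$ are joined by $m$ disjoint arcs, as long as some component of $X\setminus F$ meets both whenever $|F|<m$.

\begin{prp}\label{Equinumerous}
There is a sentence $\pi_n$ which holds in $S$ iff $X\in\mathbf{P}_n$.  In this case,
\[A\approx B\qquad\Leftrightarrow\qquad|A|=|B|.\]
\end{prp}

\begin{proof}
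Say $X\in\mathbf{P}_n$ and $|A|=|B|=m$.  Pick $2m$ distinct points, one from each cell of $A$ and one from each cell of $B$.  The arc theorem yields $m$ disjoint arcs joining the first $m$ points to the last $m$, each necessarily containing exactly one point of each kind.  By \eqref{Plenty}, we can enclose the arcs in the cells of a cluster $L$, and then enclose the points in much smaller cells to get $A'$ and $B'$.  Thus $A\approx B$.

Let $\pi_n$ be the conjunction of the following statements.
\begin{enumerate}
\item There are two disjoint non-empty sets.
\item Every cover by $n+2$ sets has a shrinking with empty intersection.
\item Of any two clusters, one is $\approx$ to a subcluster of the other.
\end{enumerate}
By richness, (1) says $X$ is non-degenerate and (2) is the usual criterion for $\dim X\leq n$.  We have just seen that (3) holds when $X\in\mathbf{P}_n$.

Conversely, assume $\pi_n$ and say $X\setminus F$ splits into two non-empty open sets, for some finite $F$.  These cannot both contain clusters of size $|F|+1$, as (3) would then yield a cluster $L$ of $|F|+1$ disjoint cells, all meeting $F$.  Taking $F=\emptyset$ shows that $X$ is connected.  So all non-empty open sets are infinite and contain clusters of every size, which rules out every other $F$ too.
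\end{proof}

Given clusters $A$ and $T$, let us call
\[\ell_T(c)=|\{t\in T:t\subseteq c\}|\]
the \emph{label} of $c\in A$.  If $X\in\mathbf{P}_n$ then every function from $A$ to $\mathbb{N}$ is of the form $\ell_T$, by \eqref{Plenty}.

\begin{prp}\label{Arithmetic}
If $X\in\mathbf{P}_n$ then clusters modulo $\approx$ interpret $(\mathbb{N},+,\times)$ in $S$, and $\ell_T(c)$ is a definable function of $T$ and $c$.
\end{prp}

\begin{proof}
Labels are sizes of definable subclusters.  We have $|C|=|A|+|B|$ iff $C$ splits into subclusters $\approx$ to $A$ and $B$.  We have $|C|=|A||B|$ iff there is some $T\approx C$ with $\bigcup T\subseteq\bigcup A$ and $\ell_T(c)=|B|$, for all $c\in A$.
\end{proof}

For example, no $\cup$-basis of the square has a decidable theory.

\section{Arithmetical Classes}\label{ArithmeticalClasses}

Let $Q=[0,1]^\mathbb{N}$, with the metric $d(x,y)=\sup_i2^{-i}|x_i-y_i|$.  We also write $d(f,g)$ for the uniform distance between maps on the relevant domain.  A \emph{box} is a product of relatively open rational intervals, all but finitely many equal to $[0,1]$.  A map $Q\rightarrow Q$ is \emph{simple} if its coordinates are rational polynomials truncated to $[0,1]$, all but finitely many equal to $0$.  For closed $A\subseteq Q$, every continuous map $A\rightarrow Q$ is a uniform limit of simple maps.  We fix effective enumerations of the boxes and simple maps.

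\begin{dfn}
The \emph{code} of a closed $A\subseteq Q$ is the set of boxes meeting $A$.  A statement about closed sets is \emph{arithmetical} if it is expressed by a formula of first order arithmetic, with extra predicates for their codes.  A class $\mathbf{C}$ of metrisable compacta is \emph{arithmetical} if it is closed under homeomorphism and the statement $X\in\mathbf{C}$, for closed $X\subseteq Q$, is arithmetical.
\end{dfn}

By compactness, it is arithmetical to say that finitely many boxes cover $A$.  The same thus applies to inequalities between rationals and suprema or infima over $A$ of expressions built from $d$ and simple maps.  Likewise, if $Q\setminus A$ is the union of an arithmetically defined family of boxes, then the code of $A$ is arithmetically defined.  We use these observations freely.

The \emph{diagram} of an enumerated rich basis $(u_i)$ is the set $\Delta$ of pairs $(D,E)$ of finite sets with $\bigcap_{i\in D}u_i\subseteq\bigcup_{j\in E}u_j$.  For closed $X\subseteq Q$, the traces on $X$ of finite unions of boxes form a $\cup$-basis, the \emph{box basis}, whose diagram is arithmetically defined from the code of $X$.  We can also go in the other direction.

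\begin{prp}\label{Diagrams}
From the diagram of any enumerated rich basis of $X$, a fixed arithmetical formula defines the code of a homeomorphic copy of $X$ in $Q$.
\end{prp}

\begin{proof}
List the pairs $u_a\prec u_b$.  For the $k^\mathrm{th}$ pair, carry out Urysohn's construction, always choosing least indices, to get basis elements with $u_a\prec w_r\prec w_s\prec u_b$, for dyadic $r<s$ in $(0,1)$.  Let $e_k(x)=\inf(\{r:x\in w_r\}\cup\{1\})$.  These functions separate points, so they define an embedding $e:X\rightarrow Q$.

For rational $r\in[0,1]$, the set $\{e_k<r\}$ is the union of the $w_s$ with $s<r$, while $\{e_k>r\}$ is the union of the basis elements missing some $w_s$ with $s>r$.  So the preimage of any box is an arithmetically defined union of basis elements, and the diagram tells us whether any of these are non-empty.
\end{proof}

We can now say exactly which subclasses of $\mathbf{P}_n$ are first order.

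\begin{thm}\label{Expressive}
For any class $\mathbf{C}\subseteq\mathbf{P}_n$, the following are equivalent, where $X$ ranges over locally connected metrisable compacta.
\begin{enumerate}
\item $\mathbf{C}$ is arithmetical.
\item Some invariant sentence is satisfied by $X$ iff $X\in\mathbf{C}$.
\item Some sentence holds in any given $\cup$-basis of $X$ iff $X\in\mathbf{C}$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1).  Truth of a fixed sentence in the box basis is arithmetical, so we only need to check that local connectedness is too.  We claim it is equivalent to the following: for all $p\prec q$ there is some $m$ such that, in any cover of $q$ by $m$ disjoint basis elements, one of them misses $p$.  If $X$ is locally connected then this holds, as $p$ meets only finitely many components of $q$.  Conversely, the statement implies that $p$ meets only finitely many components of $\cl(q)$.  Otherwise we could split $\cl(q)$ into $m$ closed sets meeting $p$ and enlarge them to disjoint basis elements.  So each point of $p$ has a connected neighbourhood in $\cl(q)$, which shows $X$ is locally connected.

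(1)$\Rightarrow$(2).  By \autoref{Diagrams}, we have an arithmetical sentence $\alpha$, with a predicate for $\Delta$, which holds for the diagram of an enumerated rich basis iff the underlying space is in $\mathbf{C}$.  Take a rich basis $S$ of some $X\in\mathbf{P}_n$.  Our first task is to describe conditions of unbounded length with boundedly many elements of $S$.

Given clusters $A_0,T_0,\ldots,A_n,T_n$ and $i\in\mathbb{N}$, let
\[O_i=\bigcup_{k\leq n}\bigcup\{c\in A_k:\text{the $i^\mathrm{th}$ binary digit of $\ell_{T_k}(c)$ is }1\}.\]
Let $P$ consist of the conditions of the form $(O_{2i},O_{2i+1})_{i<m}$.  Each is specified by $2n+3$ clusters, including one for $m$.  For finite $E\subseteq\mathbb{N}$, the set $\bigcup_{i\in E}O_i$ is the union of $n+1$ definable subclusters.  So it is definable from these clusters and a number coding $E$, by \eqref{Unions} and \autoref{Arithmetic}.  The same is true of $\bigcap_{i\in E}O_i$, by quantifying over $i\in E$.  Consequently, the following are all definable in $S$: membership in $P$, extension within $P$, and the relation `$c$ affirms $(D,E)$'.

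We claim $P$ is dense.  Take a condition $c$ and $\varepsilon>0$.  As $\dim X\leq n$, we can cover $X$ with open sets $U_0,\ldots,U_n$, each a disjoint union of open sets of diameter less than $\varepsilon$ (map $X$ to a fine $n$-dimensional nerve and pull back the open stars of its barycentric subdivision).  By richness, we have $p_k\prec u_k\subseteq U_k$ in $S$ such that the $p_k$ still cover $X$.  The cells of the resulting clusters $A_0,\ldots,A_n$ then cover $X$ and have diameter less than $\varepsilon$.  Let $d_i^-$ be the union of those meeting $\cl(c_i^-)$, and let $d_i^+$ be the union of those meeting $\cl(d_i^-)$.  For small $\varepsilon$, this defines a condition $d$ extending $c$.  As labels can be assigned arbitrarily, $d\in P$, proving the claim.

Now define forcing for $c\in P$ and arithmetical sentences with numerical parameters in the usual way.  Atomic sentences not involving $\Delta$ are forced iff they are true, and
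\begin{align*}
c\Vdash\Delta(D,E)\qquad&\Leftrightarrow\qquad c\text{ affirms }(D,E).\\
c\Vdash\beta\wedge\gamma\qquad&\Leftrightarrow\qquad c\Vdash\beta\text{ and }c\Vdash\gamma.\\
c\Vdash\neg\beta\qquad&\Leftrightarrow\qquad\text{no extension of $c$ in $P$ forces }\beta.\\
c\Vdash\exists k\,\beta(k)\qquad&\Leftrightarrow\qquad c\Vdash\beta(k),\text{ for some }k\in\mathbb{N}.
\end{align*}
Forcing is preserved by extensions and, for each $\beta$, the conditions forcing $\beta$ or $\neg\beta$ are dense.  By \autoref{Chains}, any $c\in P$ starts a chain meeting all these sets.  By \eqref{AtomicTruth} and induction, $\beta$ holds for the diagram of its limit iff some term forces $\beta$.  As the limit enumerates a rich basis of $X$, it follows that
\[X\in\mathbf{C}\qquad\Leftrightarrow\qquad\exists c\in P\ (c\Vdash\alpha).\]
Unwinding the recursion for our fixed $\alpha$, the right hand side becomes a sentence $\sigma$ about $S$, depending only on $\alpha$ and $n$.

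Thus $\pi_n\wedge\sigma$ holds in a rich basis of a locally connected metrisable compactum $X$ iff $X\in\mathbf{C}$.  By \autoref{Invariance}, $(\pi_n\wedge\sigma)^*$ is the required invariant sentence.
\end{proof}

In particular, $\mathbf{P}_n$ itself is arithmetical.  We also get a description of elementary equivalence.

\begin{cor}\label{Equivalence}
If $X\in\mathbf{P}_n$ and $Y$ is a locally connected metrisable compactum,
\[C(X)\equiv C(Y)\qquad\Leftrightarrow\qquad X\text{ and }Y\text{ lie in the same arithmetical classes}.\]
\end{cor}

\begin{proof}
For $\Rightarrow$, apply \autoref{Transfer} and \autoref{Expressive} to $\mathbf{P}_n$ and its intersections with other arithmetical classes.  For $\Leftarrow$, note that the value of a continuous sentence in $C(X)$, for $X\subseteq Q$, can be computed with suprema and infima ranging over polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$.  So the compacta for which this value exceeds a given rational form an arithmetical class.
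\end{proof}

\section{Homeomorphisms}\label{Homeomorphisms}

It remains to show that each manifold forms an arithmetical class.  The difficulty is that `there exists a homeomorphism' quantifies over functions rather than numbers.

\begin{center}
\textbf{From here on, $n\geq2$ is fixed and `manifold' means\\ compact topological $n$-manifold, possibly with boundary.}
\end{center}

All maps below are continuous.  Recall that manifolds and their boundaries are absolute neighbourhood retracts (ANRs).  So are finite unions of closures of boxes, which we call \emph{blocks}.

A map $k:N\rightarrow M$ is a \emph{$\delta$-equivalence} if there is a map $k':M\rightarrow N$, a homotopy from $kk'$ to the identity whose tracks have diameter less than $\delta$, and a homotopy from $k'k$ to the identity whose tracks have $k$-images of diameter less than $\delta$.

\begin{thm}[$\alpha$-Approximation]\label{Alpha}
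Let $M$ be a compact topological manifold of any dimension, with a fixed metric.  For every $\varepsilon>0$ there is a $\delta>0$ with the following property.  If $N$ is a compact manifold of the same dimension and $k:N\rightarrow M$ is a $\delta$-equivalence taking $\partial N=k^{-1}[\partial M]$ homeomorphically onto $\partial M$, then $k$ is within $\varepsilon$ of a homeomorphism.
\end{thm}

This is due to \cite{ChapmanFerry1979} in dimensions $5$ and above, \cite{FerryWeinberger1991} in dimension $4$ and \cite{Jakobsche1983} in dimension $2$.  Dimension $3$ is \cite{Jakobsche1988} together with Perelman's proof of the Poincar\'e conjecture (see \cite{MorganTian2007}), and dimension $1$ is elementary.

We first recast the hypothesis so that it mentions no homotopies, and only a finite amount of information about $M$.

\begin{dfn}
Take closed $A\subseteq Q$ and $V\subseteq W\subseteq Q$.  A simple map $q$ \emph{$\delta$-fits} $A$ to $(V,W)$ if, for every $\eta>0$, there are maps $f:A\rightarrow V$ and $r:W\rightarrow A$ with
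\[\tag{Fit}d(f,q)<\delta,\qquad d(fr,\mathrm{id}_W)<\delta\qquad\text{and}\qquad d(rf,\mathrm{id}_A)<\eta.\]
For manifolds $X,M\subseteq Q$, we say $q$ \emph{$\delta$-matches} $X$ with $M$ if it $\delta$-fits $X$ to $(M,M)$ and $\partial X$ to $(\partial M,\partial M)$.
\end{dfn}

Note any simple map within $\delta$ of a homeomorphism $h:X\rightarrow M$ will $\delta$-match $X$ with $M$, as witnessed by $h$ and $h^{-1}$.

\begin{prp}\label{Fitting}
For any manifold $M\subseteq Q$ and $\varepsilon>0$, there are blocks $V\subseteq W$ and $V'\subseteq W'$ and rational $\delta>0$ such that, for all manifolds $X\subseteq Q$ and simple $q$,
\begin{align*}
&q\text{ $\tfrac{\delta}{2}$-matches $X$ with }M\\
\Rightarrow\quad&q\text{ $\delta$-fits $X$ to $(V,W)$ and $\partial X$ to }(V',W')\\
\Rightarrow\quad&q\text{ is within $\varepsilon$ of a homeomorphism from $X$ onto }M.
\end{align*}
\end{prp}

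\begin{proof}
Fix a retraction $\rho$ of a neighbourhood of $M$ onto $M$.  Given $\delta$, let $W$ be a block neighbourhood of $M$ on which $\rho$ moves points by less than $\delta/2$.  Let $V\subseteq W$ be a block neighbourhood of $M$ such that the line segment from $v$ to $\rho(v)$ lies in $W$, for all $v\in V$.  Choose $V'\subseteq W'$ for $\partial M$ in the same way, taking them to be empty if $\partial M$ is.  The first implication follows on replacing $r$ with $r\rho$, and likewise on the boundary.

For the second, let `small' mean bounded by a quantity which depends only on $M$ and $\delta$ and tends to $0$ with $\delta$.  As $X$ is an ANR, we can choose $\eta$ so that any self-map of $X$ within $\eta$ of the identity is homotopic to it along tracks whose $q$-images have diameter less than $\delta$.  Take $f$ and $r$ for this $\eta$ and let
\[k=\rho f\qquad\text{and}\qquad k'=r|_M.\]
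Then $d(k,q)<2\delta$ and $d(kr,\mathrm{id}_W)<2\delta$.  In particular, $kk'$ is joined to the identity by a small homotopy, as $M$ is an ANR.

Applying $r$ to the segments from $\rho f(x)$ to $f(x)$ yields a homotopy from $k'k$ to $rf$.  Its tracks have $k$-images of diameter less than $5\delta$, as $d(kr,\mathrm{id}_W)<2\delta$.  Our choice of $\eta$ then yields a homotopy from $rf$ to the identity.  Its tracks also have $k$-images of diameter less than $5\delta$, as $d(k,q)<2\delta$.  Thus $k$ is a small equivalence.

If $\partial M=\emptyset$ then $\partial X=\emptyset$ and \autoref{Alpha} applies directly to $k$.  Otherwise, the same argument yields a small equivalence $\partial X\rightarrow\partial M$ within $2\delta$ of $q$.  By \autoref{Alpha}, this is a small distance from a homeomorphism $h:\partial X\rightarrow\partial M$.  So $k|_{\partial X}$ is joined to $h$ by a small homotopy in $M$, which extends to a small homotopy of $k$.  With a further small push along a collar of $\partial M$, we get a map which agrees with $h$ on $\partial X$ and takes no other points into $\partial M$.  Small homotopies take small equivalences to small equivalences, so \autoref{Alpha} applies to this map.

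In either case, $q$ is a small distance from a homeomorphism, and we just have to choose $\delta$ to make this less than $\varepsilon$.
\end{proof}

In the next result, no claim is made about what $H$ means for other closed sets.

\begin{prp}\label{Detect}
There is an arithmetical relation $H$ such that, for all manifolds $X,Y\subseteq Q$, simple $p$ and rational $\varepsilon>0$,
\[H(X,Y,p,\varepsilon)\qquad\Leftrightarrow\qquad d(h,p)<\varepsilon,\text{ for some homeomorphism }h:X\rightarrow Y.\]
\end{prp}

\begin{proof}
First take closed $A,B\subseteq Q$, where $B$ is an ANR.  A simple map $g$ is at distance less than $\alpha$ from some map $A\rightarrow B$ iff
\[\exists\alpha'<\alpha\ \forall\gamma>0\ \exists\text{ simple }g'\ (d(g,g')<\alpha'\text{ on $A$, and $g'[A]$ is within $\gamma$ of }B).\]
For the `if' part, compose $g'$ with a neighbourhood retraction.  All numbers here can be taken to be rational, so this is arithmetical.

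This lets us quantify existentially over maps into ANRs, subject to strict inequalities like those in (Fit), by quantifying over simple approximations instead.  For example, $f:A\rightarrow V$ and $r:W\rightarrow A$ satisfy $d(fr,\mathrm{id}_W)<\delta$ iff they have simple approximations $f'$ and $r'$, with errors less than some rationals $\alpha$ and $\beta$, such that
\[a\in A,\ w\in W\text{ and }d(a,r'(w))\leq\beta\qquad\Rightarrow\qquad d(f'(a),w)<\delta-\alpha.\]
Indeed, by uniform continuity of $f$, any sufficiently good approximations will do.  So `$q$ $\delta$-fits $A$ to $(V,W)$' is expressed by an arithmetical formula whenever $A$ and $V$ are ANRs.

Next we define the code of $\partial X$.  A box $B$ meets $\partial X$ iff there is a box $B'\prec B$ such that, for all $\eta>0$, some map $k:X\rightarrow X$ satisfies
\[d(k,\mathrm{id}_X)<\eta\qquad\text{and}\qquad X\cap B'\nsubseteq k[X].\]
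Indeed, if $B$ meets $\partial X$ then we can push $X$ slightly into its interior along a collar.  If not, $X\cap\cl(B')$ is a compact subset of the interior, so it is covered by every map close enough to the identity, by Brouwer's theorem.  The second requirement on $k$ says that some point of $X\cap B'$ is at positive distance from $k[X]$, so this can again be checked on simple approximations.

Thus $\delta$-matching is arithmetical for manifolds.  Let $H(X,Y,p,\varepsilon)$ say that
\[\exists\varepsilon'<\varepsilon\ \forall\delta>0\ \exists\text{ simple }q\ (d(p,q)<\varepsilon'\text{ on $X$, and $q$ $\delta$-matches $X$ with }Y).\]
If $d(h,p)<\varepsilon$ then simple approximations of $h$ witness this.  For the converse, apply \autoref{Fitting} to $Y$ and $\varepsilon-\varepsilon'$.
\end{proof}

We can now certify homeomorphisms in a way that no closed set can fake.

\begin{prp}\label{Certify}
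There is an arithmetical relation $\simeq$ on non-empty closed subsets of $Q$ such that
\[X\text{ and }Y\text{ are homeomorphic manifolds}\quad\Rightarrow\quad X\simeq Y\quad\Rightarrow\quad X\text{ and }Y\text{ are homeomorphic}.\]
\end{prp}

\begin{proof}
Call $(p,\varepsilon)$ \emph{admissible} if $H(X,Y,p,\varepsilon)$.  Let $X\simeq Y$ say that admissible pairs exist and that, for all admissible $(p,\varepsilon)$ and rational $\eta>0$, some admissible $(p',\varepsilon')$ satisfies the following.
\begin{enumerate}
\item $\varepsilon'<\eta$ and $d(p,p')+\varepsilon'<\varepsilon$ on $X$.
\item The Hausdorff distance from $p'[X]$ to $Y$ is less than $\eta$.
\item $d(p'(x),p'(y))>2\varepsilon'$, for all $x,y\in X$ with $d(x,y)\geq\eta$.
\end{enumerate}
For homeomorphic manifolds this holds, by \autoref{Detect}, as we can take $p'$ very close to a homeomorphism within $\varepsilon$ of $p$.

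Now take any $X\simeq Y$.  Letting $\eta$ tend to $0$, we get a sequence of pairs $(p_j,\varepsilon_j)$.  By (1), the $p_j$ converge uniformly on $X$ to a map $h$ with $d(h,p_j)\leq\varepsilon_j$.  By (2), $h[X]=Y$, and by (3), $h$ is injective.
\end{proof}

\section{Manifolds}\label{Manifolds}

If $M$ is triangulable then it has a copy in $Q$ with a computable code, so $X\simeq M$ already defines its homeomorphism class.  For general $M$ we have no such copy to hand.  Instead we recognise manifolds by constructing charts, using the relation $H$ to move one chart around.

We need the monotone union theorem of \cite{Brown1961} and \cite{Kwun1964}.  This says that, in a locally compact Hausdorff space, the union of an increasing sequence of open cone neighbourhoods of a point is homeomorphic to each of them.  It applies to neighbourhoods homeomorphic to $\mathbb{R}^n$, and to neighbourhoods of a boundary point homeomorphic to the half-space $\mathbb{R}^n_+$.

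\begin{thm}\label{ManifoldsArithmetical}
The manifolds form an arithmetical class, as do the homeomorphic copies of any one manifold.
\end{thm}

\begin{proof}
Take non-empty closed $X\subseteq Q$ and members $a$ and $b$ of its box basis.  For $p$ and $q$ in this basis, write $p\lhd q$ if we have simple $g$ and rational $\varepsilon$ with $H(X,X,g,\varepsilon)$ and
\[\mathrm{dist}(g[\cl(p)],X\setminus a)>\varepsilon\qquad\text{and}\qquad\mathrm{dist}(g[X\setminus q],\cl(b))>\varepsilon,\]
where the distance to $\emptyset$ is infinite.  This is arithmetical.  When $X$ is a manifold, \autoref{Detect} shows that $p\lhd q$ iff some homeomorphism $h$ of $X$ satisfies
\begin{equation}\label{Engulf}
\cl(p)\subseteq h^{-1}[a]\qquad\text{and}\qquad h^{-1}[\cl(b)]\subseteq q.
\end{equation}

Let $p_0=a$ and let $p_{k+1}$ be the first basis element with $p_k\lhd p_{k+1}\lhd X$.  If these all exist, let $O_{ab}=\bigcup_kp_k$.  Letting $\lambda(x)=\min(1,\mathrm{dist}(x,X\setminus O_{ab}))$, define
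\[X_{ab}=\{(\lambda(x),\lambda(x)x_0,\lambda(x)x_1,\ldots):x\in X\}\subseteq Q.\]
This is the quotient of $X$ collapsing $X\setminus O_{ab}$, so it contains $O_{ab}$ as an open subspace.  Its code is arithmetically defined from $a$, $b$ and the code of $X$.  Fix polyhedral copies of the sphere $\mathbb{S}^n$ and ball $\mathbb{B}^n$ in $Q$ with computable codes, and consider the arithmetical statement
\begin{equation}\label{Atlas}
X\text{ is covered by finitely many sets }O_{ab}\text{ with }X_{ab}\simeq\mathbb{S}^n\text{ or }X_{ab}\simeq\mathbb{B}^n.
\end{equation}
By \autoref{Certify}, this implies that $X$ is a manifold.

Conversely, say $X$ is a manifold and $x\in X$.  Take an open neighbourhood $U$ of $x$, identified with $\mathbb{R}^n$ or $\mathbb{R}^n_+$ so that $x$ is the origin, and let $B$ be its open unit ball.  Choose $a$ and $b$ with
\[x\in a\subseteq B\subseteq b\prec U.\]
Any compact subset of $U$ can be shrunk into $a$ by a radial homeomorphism with compact support in $U$.  So $p\lhd X$ whenever $p\prec h^{-1}[U]$, for some homeomorphism $h$ of $X$.  In particular, $a\lhd X$.  If $h$ witnesses $p\lhd X$ as in \eqref{Engulf}, then any $q$ with $h^{-1}[\cl(b)]\subseteq q\prec h^{-1}[U]$ satisfies $p\lhd q\lhd X$.  Thus all the $p_k$ exist, and we have homeomorphisms $h_k$ with
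\[x\in p_k\subseteq h_k^{-1}[B]\subseteq p_{k+1}.\]
By the monotone union theorem, $O_{ab}$ is homeomorphic to $\mathbb{R}^n$ or $\mathbb{R}^n_+$.  Its one point compactification $X_{ab}$ is then homeomorphic to $\mathbb{S}^n$ or $\mathbb{B}^n$.  By compactness and \autoref{Certify}, \eqref{Atlas} holds.  This proves the first statement.

Now take a manifold $M\subseteq Q$, together with $\delta$ and the four blocks given by \autoref{Fitting} for $\varepsilon=1$.  Then $X$ is homeomorphic to $M$ iff $X$ is a manifold and some simple map $\delta$-fits $X$ to $(V,W)$ and $\partial X$ to $(V',W')$.  The blocks and $\delta$ are specified by finitely many rationals.  So this is arithmetical, by the first statement and the proof of \autoref{Detect}.
\end{proof}

Our main result now follows.

\begin{thm}\label{Rigidity}
For every connected manifold $M$, there is an invariant sentence $\sigma_M$ such that the following are equivalent, for all locally connected metrisable compacta $X$.
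\begin{enumerate}
\item $X$ is homeomorphic to $M$.
\item $C(X)\equiv C(M)$.
\item Some, or equivalently every, $\cup$-basis of $X$ satisfies $\sigma_M$.
\end{enumerate}
There is also a single invariant sentence which such an $X$ satisfies iff it is a connected manifold.
\end{thm}

\begin{proof}
As $n\geq2$, the connected manifolds are precisely the manifolds in $\mathbf{P}_n$.  So \autoref{Expressive} and \autoref{ManifoldsArithmetical} yield the last statement, as well as an invariant sentence $\sigma_M$ for which (1)$\Leftrightarrow$(3).  Certainly (1)$\Rightarrow$(2), while (2)$\Rightarrow$(3) is \autoref{Transfer}.
\end{proof}

This has consequences whose statements involve no logic.

\begin{cor}
A Peano continuum $X$ is homeomorphic to a connected manifold $M$ as soon as either of the following holds.
\begin{enumerate}
\item The Banach spaces $C(X)$ and $C(M)$ have linearly isometric ultrapowers.
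\item The spaces $X\times\mathbb{N}$ and $M\times\mathbb{N}$ have homeomorphic \v{C}ech-Stone remainders.
\end{enumerate}
\end{cor}

\begin{proof}
By \autoref{Rigidity}, it suffices to find homeomorphic ultracopowers.  In case (1), the Banach-Stone theorem provides them.  For (2), the fibres of the natural map from the remainder of $X\times\mathbb{N}$ onto $\beta\mathbb{N}\setminus\mathbb{N}$ are ultracopowers of $X$, and these are connected (see \cite{EGV2016}).  So they are the components of the remainder, and likewise for $M$.
\end{proof}

We can also pick out Euclidean space within the locally compact duality of \cite{BiceKubis2020}.

\begin{cor}
There is a sentence which holds in a $\cup$-basis $S$ of relatively compact open subsets of a second countable, locally connected, locally compact Hausdorff space $X$ iff $X$ is homeomorphic to $\mathbb{R}^n$.
\end{cor}

\begin{proof}
As in \cite[\S6]{BiceKubis2020}, closed containment is still definable in $S$, specifically
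\[t\prec s\qquad\Leftrightarrow\qquad\forall r\ \exists r'\ (r'\cap t=\emptyset\text{ and }r\subseteq r'\cup s).\]
So \eqref{Unions} remains valid.  The open sets $X\setminus\cl(s)$ are definable too.  Thus $S$ interprets the rich basis
\[S^+=S\cup\{X^+\setminus\cl(s):s\in S\}\]
of the one point compactification $X^+$.  Take the sentence saying that $S^+$ contains no non-trivial partition of $X^+$ into two sets and satisfies $\sigma_{\mathbb{S}^n}$.  This holds when $X=\mathbb{R}^n$.  Conversely, it implies that $X^+$ is a metrisable continuum.  Such a continuum cannot fail to be locally connected at just one point (see \cite[5.13]{Nadler1992}), so $X^+$ is a sphere, by \autoref{Rigidity}.
\end{proof}

\section{Limitations}\label{Limitations}

As mentioned in the introduction, the local connectedness of $X$ cannot be dropped from \autoref{Rigidity}.  Nor can $M$ be replaced by an arbitrary member of $\mathbf{P}_n$, despite the strength of \autoref{Expressive}.

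\begin{prp}
There are continuum many pairwise non-homeomorphic $X\in\mathbf{P}_2$ for which the algebras $C(X)$ are all elementarily equivalent.
\end{prp}

\begin{proof}
Take circles of latitude $(C_k)_{k\in\mathbb{Z}}$ on $\mathbb{S}^2$, arranged in order and converging to the two poles.  For $z\in\{0,1\}^\mathbb{Z}$, form $X_z$ by attaching $1+z_k$ discs along each $C_k$, with diameters tending to $0$.  Then $X_z\in\mathbf{P}_2$.  Realising the discs as fixed cones in $\mathbb{R}^4$ and rescaling into $Q$, we can make $X_z$ depend continuously on $z$ in the Hausdorff metric.

The non-manifold points of $X_z$ are the poles and the points of the circles $C_k$, where $3+z_k$ sheets meet.  Two circles are consecutive iff together they bound a component of the remaining part.  So $X_z$ and $X_w$ are homeomorphic iff $w$ is a shift of $z$ or of its reflection.

Each arithmetical class thus determines a shift invariant Borel subset of $\{0,1\}^\mathbb{Z}$.  This is meagre or comeagre, by the topological zero-one law (see \cite[8.46]{Kechris1995}).  There are only countably many arithmetical classes, so comeagrely many $X_z$ lie in exactly the same ones.  These fall into continuum many homeomorphism types, and their algebras are elementarily equivalent, by \autoref{Equivalence}.
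\end{proof}

These examples are locally polyhedral away from two points.  Our methods leave open what happens between them and manifolds, and also what happens in infinite dimensions, where fine covers can no longer be coded by boundedly many clusters.

\begin{qst}
Among locally connected metrisable compacta, is every compact polyhedron $X$ determined by the theory of $C(X)$?  Is the Hilbert cube?
\end{qst}

\end{document}
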